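\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}\newcommand{\K}{\mathbb K}\newcommand{\PP}{\mathbb P}
\newcommand{\Qb}{\overline{\mathbb Q}}\newcommand{\ep}{\varepsilon}
\newcommand{\g}{\mathfrak g}\newcommand{\h}{\mathfrak h}\newcommand{\s}{\mathfrak s}
\DeclareMathOperator{\td}{td}\DeclareMathOperator{\st}{st}\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}\DeclareMathOperator{\im}{Im}\DeclareMathOperator{\ad}{ad}

\title[A Schanuel property for Bessel functions]{A Schanuel property for Bessel functions of all but countably many orders}
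\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Bessel functions of order $\nu$ satisfy the analogue of Schanuel's conjecture for all but countably many $\nu\in\C$. That is, if $z_1,\dots,z_n$ are arbitrary non-zero complex numbers with distinct squares, then the $z_i$ and the values of $J_\nu,J_\nu',Y_\nu,Y_\nu'$ at the $z_i$ generate a field of transcendence degree at least $3n$ over $\Q(\pi,\nu)$. This follows from an Ax--Schanuel theorem in which the order varies together with the arguments, and which includes $\Gamma(\nu)$ and all derivatives with respect to $\nu$. No differential equation in $\nu$ is available. Instead, we combine derivations that leave $\nu$ constant with asymptotic expansions, to show that a minimal counterexample is an algebraic curve defined over $\Qb$. Such a curve is excluded by the Siegel--Shidlovskii theorem.
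\end{abstract}

\maketitle

\section{Introduction}

Consider Bessel's equation $z^2y''+zy'+(z^2-\nu^2)y=0$ and its fundamental matrix
\[W_\nu(z):=\begin{pmatrix}J_\nu(z)&Y_\nu(z)\\ J_\nu'(z)&Y_\nu'(z)\end{pmatrix},\qquad \det W_\nu(z)=\frac{2}{\pi z}.\]
Let $z_1,\dots,z_n\in\C^\times$ have distinct squares. Siegel \cite{Si} proved that if the $z_i$ are algebraic and $\nu\in\Q\smallsetminus(\frac12+\Z)$, then the $2n$ values at the $z_i$ of $\Gamma(\nu+1)(z/2)^{-\nu}J_\nu(z)$ and its derivative are algebraically independent. This is the analogue of the Lindemann--Weierstrass theorem. The analogue of Schanuel's conjecture is the inequality
\begin{equation}\label{schanuel}
\td_{\Q(\pi,\nu)}\bigl(z_1,\dots,z_n,W_\nu(z_1),\dots,W_\nu(z_n)\bigr)\geq 3n
\end{equation}
for \emph{arbitrary} complex $z_i$, where $\td$ denotes transcendence degree. A conjecture of this kind was recently formulated by Binyamini, Kiro, Kozma and Pila \cite[Conj.~8.4]{BKKP}, in connection with Fuglede's problem on orthogonal exponentials. As far as we know, \eqref{schanuel} was not known to hold for any order $\nu$.

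We prove that \eqref{schanuel} holds for every $\nu$ outside a countable set (Corollary~\ref{numbers}). The bound is attained when the $z_i$ are algebraic. The proof does not identify the exceptional set, and so it does not decide the case of rational order. The corollary is deduced from Theorem~\ref{main}, which is the corresponding inequality for arbitrary holomorphic functions $z_i(\nu)$. In \S\ref{example} we apply it to the frequencies of an annular sector.

The closest precedent is the Schanuel property for the powers $z^\lambda$, proved for all but countably many $\lambda$ by Bays, Kirby and Wilkie \cite{BKW}. Their proof rests on Ax's theorem \cite{Ax}, which applies because $z^\lambda=\exp(\lambda\log z)$. The Ax--Schanuel theorem for flat connections \cite{BCFN} likewise requires differential equations in all the variables. It was used in \cite[Thm.~1.4]{BKKP} to treat Bessel functions of \emph{fixed} orders at non-constant arguments. These methods do not allow $\nu$ to vary: the parameterized Galois group \cite{CS} of Bessel's equation is all of $\mathrm{SL}_2$ \cite[Lem.~4.10]{HMO}, so there is no differential equation in $\nu$. Moreover, Theorem~\ref{main} becomes false if $W_\nu$ is multiplied by an arbitrary matrix depending on $\nu$. A proof must therefore use more than the differential equation.

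We circumvent this obstruction as follows. Differentiating one unexpected relation $k$ times gives $k$ of them, so we may disregard any bounded loss of transcendence degree. Derivations that leave $\nu$ constant show that a minimal counterexample is rigid, so that it extends to a closed analytic curve. Such derivations also exist at every scale of growth at infinity on this curve, except the scale of $\nu$ itself, which is handled by induction and summation. It follows that the curve is algebraic and defined over $\Qb$, and then the theory of $E$-functions applies.

Values of derivatives of $E$-functions with respect to rational parameters were studied by Mahler \cite{Ma} and V\"a\"an\"anen \cite{Va}. For the Gamma function at algebraic arguments, see \cite{DP}. Our summation argument follows the approach of Malgrange and Ramis \cite{MR} to multisummability, using almost holomorphic functions as in \cite{Dy}. The domain $\re(\nu\log\nu)\geq0$ and its variants are borrowed from the theory of difference equations of level $1^+$, due to \'Ecalle and Immink (see \cite{Im}).

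\section{Preliminaries}

We refer to \cite[Ch.~10]{DLMF} for Bessel functions and to \cite{PS} for differential Galois theory. The letters $c,C$ denote positive constants that may change from line to line. In estimates of transcendence degrees, $O(1)$ means bounded as $k\to\infty$.

Put $x=iz$, $w=x^2/4$, $\theta=x\partial_x$, $q=e^{\pi i\nu}$ and $\psi=\Gamma'/\Gamma$. The functions
\[f_\pm(\nu,w):=\sum_{j\geq0}\frac{w^j}{j!\,(1\pm\nu)_j}\]
are holomorphic on $(\C\smallsetminus\Z)\times\C$, and $y=x^{\pm\nu}f_\pm$ satisfies $\theta^2y=(x^2+\nu^2)y$. Let $\Phi$ be the matrix with the two corresponding columns $(y,\theta y)$. The \emph{$k$-jet} of a function or matrix consists of its partial derivatives in $\nu$ of order less than $k$.

\begin{defn}
A \emph{configuration} is a tuple $p=(\nu,w_1,\dots,w_n)$ with the $w_i$ distinct and non-zero. Its entries may be germs of holomorphic functions of $\nu$, or elements of an ultrapower of $\C$. Let $T_k(p)$ consist of $p$ and the $k$-jets of $\Gamma$, $f_\pm$ and $\partial_wf_\pm$ at the points $(\nu,w_i)$. We say that $p$ is \emph{free} over $F_0\subseteq\C$ if
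\[\td_{F_0}T_k(p)\geq(3n+1)k-O(1).\]
\end{defn}

We will use the systems
\begin{equation}\label{system}
\theta W=B(x,s)W,\qquad B(x,s)=\begin{pmatrix}\beta x&1\\ s+(1-\beta)x^2&-\beta x\end{pmatrix},\qquad\beta\in\{0,1\}.
\end{equation}
Call $s$ \emph{non-resonant} if $4s$ is not the square of a non-zero integer. For $\beta=0$ and $s=\nu^2$ this is the system satisfied by $\Phi$, and we use it near $\nu_0=\infty$ and near every $\nu_0\notin\frac12\Z$. Near $\nu_0\in\frac12\Z$ we take $s=(\nu-\nu_0)^2$, with $\beta=0$ if $\nu_0\in\Z$ and $\beta=1$ otherwise. Thus $s$ is non-resonant at every finite $\nu_0$. By the recurrence relations, each of these systems has a fundamental matrix $Q\Phi$ with $Q^{\pm1}$ defined over $\Q(\nu)[x^{\pm1/2}]$. For instance, when $\nu_0=\frac12$ one solution is $\sqrt x\,\bigl(I_\nu+I_{\nu-1},(\nu-\frac12)(I_{\nu-1}-I_\nu)\bigr)$.

A function is of \emph{finite type} if its partial derivatives of all orders generate a ring of finite transcendence degree over $\Q$. An \emph{amplitude} is a matrix $A(x,\nu)$ such that $AZ=Q\Phi L(\nu)$, where the entries of $Z^{\pm1}$ are of finite type, and those of $L^{\pm1}$ are Laurent polynomials in $\Gamma(\nu)$ with meromorphic coefficients of finite type. For the amplitudes used below, the poles of $L^{\pm1}$ lie in the countable set $\Sigma:=\{\nu\mid q\in\Qb\}$, which we always avoid.

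Choose any amplitude $A_i$ at each point of a configuration. It follows from the definition that $\td T_k(p)$ changes only by $O(1)$ if we replace $T_k(p)$ by
\begin{equation}\label{tuple}
\nu,\ x_1,\dots,x_n,\quad\text{and the $k$-jets of }\ \psi'(\nu),\ A_1(x_1,\nu),\dots,A_n(x_n,\nu).
\end{equation}
The same holds with $W_\nu(z_i)$ in place of $A_i$. Jets in $\nu$ and in $s$ are interchangeable wherever $ds/d\nu\neq0$.

\subsection{Asymptotic expansions}\label{expansions}

We say that $A$ has the \emph{Gevrey expansion} $\lambda\sum a_j\lambda^{-j}$ as $\lambda\to\infty$ if $|a_j|\leq C^{j+1}j!$ and, for each small $\eta>0$, it differs from the sum over $j\leq\eta|\lambda|$ by $O(e^{-c|\lambda|})$. All the expansions below may be differentiated, by Cauchy's estimates. The following facts are classical.

\smallskip\noindent(G) For $Z=x^{B(0,s)}$ there is an amplitude $G=1+\sum_{j\geq1}G_j(s)x^j$, entire in $x$ and holomorphic at non-resonant $s$, with $\det G=1$.

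\smallskip\noindent(H) For $Z=x^{(\beta-1)/2}\diag(e^x,e^{-x})$ there is a formal amplitude $\hat H$ with entries in $x\Q[s][[1/x]]$. Every non-real direction bisects a sector of opening greater than $\pi$ on which $\hat H$ is the Gevrey expansion of an amplitude $H$, uniformly for bounded $s$. If $\beta=0$ and $1+|s|\leq|x|$, the error after $N$ terms is $O\bigl(|x|^{1-N}(1+|s|)^{N}\bigr)$ \cite[\S10.40(iii)]{DLMF}.

\smallskip\noindent(P) The \emph{transport} $P(x',x):=W(x')W(x)^{-1}$ of \eqref{system} is a power series in $x'/x-1$ with coefficients in $\Q[x,s]$. It is bounded for $|x'/x-1|\leq c/(1+|x|^2+|s|)$.

\smallskip
For large $\nu$ we need a precise form of the Debye and Airy expansions. For $a\in\PP^1$, put $(\lambda,u)=(\nu,x/\nu-a)$ if $a\neq\infty$, and $(\lambda,u)=(x,\nu/x)$ if $a=\infty$. We take $u$ small, $\lambda$ large and $\arg x$ bounded.

\begin{lem}\label{charts}
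For each $a\in\PP^1$ there is a formal amplitude $\hat A=\lambda\sum a_j(u)\lambda^{-j}$, with $a_j$ holomorphic on a fixed disc and $Z$ built from exponentials and Airy functions, which has the following properties.
\begin{enumerate}
\item[(a)] If $a\in\{0,\pm i,\infty\}$, the expansions of $\hat A$ and $\theta Z\cdot Z^{-1}$ in $u$ and $1/\lambda$ have coefficients in $\Qb$. Otherwise, their coefficients in $1/\lambda$ lie in $\Qb[\xi^{\pm1},(1+\xi^2)^{\pm1/4}]$, where $\xi=x/\nu$.
\item[(b)] If $a\neq0$, every direction of $\lambda$ outside a countable set bisects a sector of opening greater than $\pi$ on which $\hat A$ is the Gevrey expansion of an amplitude. If $a=0$, there is such an amplitude on a small sector around each direction with $\re\nu\geq0$.
\item[(c)] Let $x(\nu)\neq0$ be a finite Puiseux series with $x(\nu)/\nu\to a\neq\infty$. For $\vartheta\in(0,1)$ outside a finite set and $R$ large, put
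\[\omega=\nu(\log\nu-i\vartheta),\qquad\Omega=\{\re\omega\geq0,\ |\omega|\geq R\}.\]
There is an amplitude asymptotic to $\hat A$ for $\operatorname{dist}(\nu,\Omega)\leq1$ and $|x/x(\nu)-1|\leq1/|\nu|$, and this is a Gevrey expansion where $\arg\nu\geq-\pi/4$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose first that $a\neq0$, and write $x\cosh y-\nu y=-\lambda\varphi(y,u)$. A contour joining two valleys of $e^{-\lambda\varphi}$ is an integer combination of translates, by $2\pi i\Z$, of the standard contours for $I_\nu$ and $K_\nu$. Hence $\int e^{-\lambda\varphi}dy$ is a $\Z[q^{\pm1}]$-combination of $2\pi iI_\nu(x)$ and $2K_\nu(x)$. Applying $\theta$ inserts the factor $x\cosh y$.

Modulo $2\pi i$, the function $\varphi(y,0)$ has two simple critical points, or one double critical point if $a=\pm i$. From each critical point $y_0$, follow the paths on which $e^{id}(\varphi(y,0)-\varphi(y_0,0))$ is positive and increasing. For $d$ outside a closed countable set they meet no critical point. In the coordinate $e^y$ they are trajectories of a rational form whose only poles are double poles at $0$ and $\infty$. So they are not recurrent, and they end at a pole with a definite tangent \cite[\S\S7, 11, 15]{St}. Thus they end in valleys, which depend locally constantly on $d$. On these paths
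\[|\varphi(y,u)-\varphi(y,0)|\leq C|u|\bigl(1+|\varphi(y,0)-\varphi(y_0,0)|\bigr).\]
For $|\arg\lambda-d|\leq\pi/2-\delta$, the parts away from $y_0$ therefore contribute a relative error $O(e^{-c|\lambda|})$.

Near $y_0$ there is a coordinate $\tau$, holomorphic in $u$, in which $\varphi-\varphi_0(u)$ equals $\tau^2/2$ or $\tau^3/3-\zeta(u)\tau$ \cite{CFU}. Write the integrand as $g_0e^{-\lambda\varphi}d\tau$. Following \cite{Bl}, put $g_j=p_j+h_j\partial_\tau\varphi$ and $g_{j+1}=\partial_\tau h_j$, where $p_j$ is a polynomial in $\tau$ of degree at most $0$ or $1$, respectively. Cauchy's estimates on nested discs give $|g_j|\leq C^{j+1}j!$. Now integrate by parts $\lfloor\eta|\lambda|\rfloor$ times, and let $Z$ be the matrix of the Gaussian integrals, or of the Airy integrals of $1$ and $\tau$, against $e^{-\lambda\varphi}$. The inverse of $Z$ magnifies relative errors by at most $C|\lambda|e^{C|\lambda u|}$. We obtain a Gevrey expansion $\hat A$, independent of $d$, whose leading determinant is non-zero. It is computed algebraically from the derivatives of $\varphi$, which gives (a). Varying $d$ slightly gives (b).

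If $a=\pm i$, then $d=0$ is allowed, and (c) follows. For other $a\neq0,\infty$, small positive and negative $d$ give amplitudes $A^+$ and $A^-$. They have the expansion $\hat A$ on closed subsectors of $-\frac\pi2<\pm\arg\nu<\frac\pi2+\delta$, respectively, and
\[A^+-A^-=A^-Z(L-1)Z^{-1},\qquad L\in\mathrm{GL}_2(\C(q)).\]
For $-\frac\pi2\leq\arg\nu\leq-\frac\pi4$, each non-zero entry of $Z(L-1)Z^{-1}$ has the size of $e^{\nu(b+O(u))}$ for some constant $b$. At $u=0$ it decays exponentially on every ray of this sector other than $\arg\nu=-\frac\pi2$, so $\re(b\nu)\leq-c\re\nu$ on the sector. On its intersection with the region in (c) we have $\re\nu\geq c|\nu|/\log|\nu|$ and $u=O(|\nu|^{-c})$. Hence $A^+$ satisfies (c).

Now let $a=0$, and put $\varphi=e^y-y+u^2e^{-y}/4$. Then
\[I_\nu(x)=\frac{(u/2)^\nu}{2\pi i}\int e^{\nu\varphi}dy,\qquad K_\nu(x)=\frac{(u/2)^{-\nu}}2\int e^{-\nu\varphi}dy.\]
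In the first integral we use Hankel's steepest descent contour for $u=0$ and its small rotations, on which $e^{-y}$ is bounded. In the second we follow $\im y=2\arg u$ from $\re y=-\infty$ to $\re y=\log|u|$, move vertically to the real axis, and follow it to $+\infty$. The same local analysis expands $I_\nu$ for $|\arg\nu|\leq\frac\pi2+\delta_0$, for some $\delta_0>0$, and $K_\nu$ for $|\arg\nu|\leq\frac\pi2-\delta$, for every $\delta>0$. Near the imaginary axis we replace $K_\nu$ by $I_{-\nu}$, which has the same integrand and hence the same formal series. This proves (a) and (b).

For (c), let $u\sim b\nu^{-\alpha}$ with $\alpha>0$. Choose $l\in\Z$ so that $\phi:=\arg b-\alpha\vartheta+\pi l$ satisfies $|\phi|<\frac\pi2$. We use $I_\nu(x)$ and
\[K_\nu(xe^{\pi il})=\frac{\pi q^{-l}}{2\sin\pi\nu}I_{-\nu}(x)(1-\varrho),\qquad \varrho:=q^{2l}\frac{I_\nu(x)}{I_{-\nu}(x)}.\]
Only narrow sectors around the imaginary axis remain to be checked. There
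\[\log|\varrho|=-2\alpha\re\omega-2\phi\im\nu-\pi|\im\nu|+O(|\re\nu|)+o(|\nu|)\leq-c|\nu|,\]
and $2\sin\pi\nu=\pm iq^{\mp1}(1+O(e^{-c|\nu|}))$.
\end{proof}

\subsection{Asymptotic fields}\label{fields}

Let ${}^*\C$ be an ultrapower of $\C$ by a non-principal ultrafilter on $\mathbb N$, with standard part map $\st$. For a positive infinitesimal $\rho$, put
\[M_\rho=\{y\mid|y|\leq\rho^{-N}\text{ for some }N\in\mathbb N\},\qquad N_\rho=\{y\mid|y|\leq\rho^{N}\text{ for all }N\in\mathbb N\}.\]
Robinson's field $\K_\rho:=M_\rho/N_\rho$ is algebraically closed, and complete for the valuation $v(y)=\st(\log|y|/\log\rho)$ \cite{Lu}. Every subfield of its valuation ring extends to a coefficient field $\kappa$. Given $t$ with $v(t)=1$, there is then a valuation-preserving embedding of $\K_\rho$ over $\kappa(t)$ into the Hahn field $\kappa((t^\R))$ \cite{Ka}. The derivation $t\partial_t$ of this field has constants $\kappa$.

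Two infinitesimals have the same \emph{scale} if they give the same ring $M_\rho$, and $\rho'$ \emph{precedes} $\rho$ if $\rho\in N_{\rho'}$. In that case $v\geq0$ on $M_{\rho'}$, and $v=0$ on $M_{\rho'}\smallsetminus N_{\rho'}$. So the residues in $\kappa$ of a tuple from $M_{\rho'}$ have transcendence degree at least that of its image in $\K_{\rho'}$.

\section{Main result}

\subsection{Derivations that fix the order}

We first extend the fixed-order theorem \cite[Thm.~1.4]{BKKP} to jets, up to a bounded error. Put $\s:=\mathfrak{sl}_2(\C[[\ep]])$.

\begin{lem}[cf.\ \cite{Ko}]\label{galois}
Let $x_1,\dots,x_m$ be non-constant functions with distinct squares on a smooth projective complex curve $X$, and let $s\in\C$ be non-resonant. The Galois Lie algebra over $\C(X)$ of the systems $dW_i=B(x_i,s+\ep)W_i\,dx_i/x_i$, taken modulo $\ep^k$, contains the image of $(\ep^{8m}\s)^m$.
\end{lem}

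\begin{proof}
Let $\g\subseteq\s^m$ be the inverse limit of these algebras, and let $\g_i$ be its projections. The Stokes matrices of \eqref{system} belong to its Galois group \cite[Ch.~8]{PS}. They are opposite unipotent matrices, with off-diagonal entries $\mu_1,\mu_2$ that satisfy
\[\pm(2+\mu_1\mu_2)=\operatorname{tr}M=2\cos(2\pi\sqrt{s+\ep}),\]
where $M$ is the monodromy. By non-resonance, $\mu_1\mu_2$ has a non-zero linear term in $\ep$. Taking brackets of the logarithms of the Stokes matrices gives $\g_i\supseteq\ep\s$. By Nakayama's lemma, $[\s,[\s,S]]=\s$ for $S\notin\ep\s$. Hence an ideal of $\g_i$ that is not contained in $\ep^{a}\s$ contains $\ep^{a+1}\s$.

Let $\mathfrak n_{ij}\subseteq\g_i$ be the ideal of $i$-th components of those elements of $\g$ whose $j$-th component vanishes. We claim that, after possibly exchanging $i$ and $j$, it is not contained in $\ep^4\s$.

Suppose that at some point the polar parts of $x_i$ and $x_j$ do not agree up to sign. The exponential torus there gives $S\in\g$ such that $\ad S$ is semisimple on the two factors, with eigenvalues $0,\pm b_i$ and $0,\pm b_j$ in $\C$ and $b_i^2\neq b_j^2$. We may assume $b_i\neq0$. Applying $\ad S\,((\ad S)^2-b_j^2)$ to $\g$ proves the claim.

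Otherwise $x_i$ and $x_j$ have the same polar divisor. Their divisors are then not proportional, since $x_i\neq\pm x_j$. So some loop has winding number $0$ under $x_j$ and $r\neq0$ under $x_i$. Its monodromy $\gamma$ has components $M^r$ and $1$. As $\operatorname{tr}M^r$ is non-constant modulo $\ep^3$, applying $\operatorname{Ad}\gamma-1$ proves the claim.

Thus $\mathfrak n_{ij}\supseteq\ep^5\s$. Since $\g_j/\mathfrak n_{ji}\simeq\g_i/\mathfrak n_{ij}$ has dimension at most $15$, we also get $\mathfrak n_{ji}\supseteq\ep^8\s$. Iterated brackets over all $j\neq i$ finish the proof.
\end{proof}

\begin{prop}\label{fixed}
Let $(F,D)$ be a differential field of characteristic zero with constants $\kappa$. Let $s\in\kappa$ be non-resonant, and let $x_1,\dots,x_m\in F\smallsetminus\kappa$ have distinct squares. If $W_i\in\mathrm{GL}_2(F[[\ep]])$ satisfies $DW_i=B(x_i,s+\ep)W_i\,Dx_i/x_i$, then
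\[\td_\kappa(W_1,\dots,W_m\bmod\ep^k)\geq3mk-O(1).\]
The same bound holds for invertible solutions of the amplitude equations $\theta A=BA-A\,\theta Z\cdot Z^{-1}$, where $Z$ is as in \S\ref{expansions} or $Z=\diag(x^\nu,x^{-\nu})$.
\end{prop}

\begin{proof}
We follow \cite{Ax,BCFN}. By the Lefschetz principle we may take $\kappa=\C$. Let $F_k$ be generated over $\C$ by the $x_i$ and the $W_i\bmod\ep^k$. Consider the form
\[\alpha=\bigl(W_i^{-1}(dW_i-BW_i\,dx_i/x_i)\bigr)_i\bmod\ep^k.\]
It vanishes on $D$ and satisfies $d\alpha=-\alpha\wedge\alpha$, so its Lie derivative along $D$ is zero. Write $\alpha=\sum h_l\alpha_l$, where the constant matrices $h_l$ and the scalar forms $\alpha_l$ are each linearly independent over $\C$. Differentiating a minimal relation shows that the $\alpha_l$ are independent over $F$. Hence the span $\h$ of the $h_l$ has dimension at most $\td_\C F_k$, and the structure equation shows that $\h$ is a Lie algebra.

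Restrict to a general curve in a model of $F_k$. There $(W_i)_i$ is a rational gauge transformation to an $\h$-valued system. So the Galois Lie algebra is conjugate into the algebraic hull $\bar\h$ of $\h$ \cite[Prop.~1.31]{PS}. Since $[\bar\h,\bar\h]=[\h,\h]$ \cite[Cor.~7.9]{Bo}, Lemma~\ref{galois} gives $\dim\h\geq3m(k-16m)$.

For the last statement, adjoin to $F$ the finitely many radicals, logarithms, exponentials and Airy matrices that occur in $Z$ at $\ep=0$. Taylor's formula gives $Z$ to all orders in $\ep$ over this extension, which has finite transcendence degree. Now apply the first statement to $W=AZ$.
\end{proof}

\subsection{Varying the order}

\begin{thm}[Main result]\label{main}
Let $z_1,\dots,z_n$ be germs of non-vanishing holomorphic functions of $\nu$, with distinct squares. For any choice of branches and every $k\geq1$,
\[\td_{\C(\nu)}\Bigl(z_i,\ (\partial_\nu^jW_\nu)(z_i),\ \Gamma^{(j)}(\nu)\ \Big|\ 1\leq i\leq n,\ 0\leq j<k\Bigr)\geq(3n+1)k.\]
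\end{thm}

\begin{proof}
For $n=0$ this is H\"older's theorem \cite{Ho}. Take a counterexample with $n$ minimal, and let $p$ be the corresponding configuration of germs. Lemma~\ref{prolong} gives
\begin{equation}\label{deficient}
\td_\Q T_k(p)\leq3nk+O(1).
\end{equation}
By Lemma~\ref{rigid}(b), there are $n$ relations among the entries of the $T_k(p)$ whose Jacobian in $w_1,\dots,w_n$ is non-zero. These relations are holomorphic on $(\C\smallsetminus\Z)\times\C^n$. The component of their zero set containing $p$ is a closed irreducible analytic curve $U$, and every relation satisfied by $p$ holds on $U$. By Lemmas~\ref{growth} and~\ref{algebraic}, the curve $U$ has a branch on which the $w_i$ are algebraic over $\Qb(\nu)$. By Lemma~\ref{arithmetic}, such a branch cannot satisfy \eqref{deficient}.
\end{proof}

\begin{cor}\label{numbers}
Let $F_0\subset\C$ be a countable field containing $\pi$. For all $\nu$ outside a countable set, the inequality of Theorem~\ref{main} holds over $F_0(\nu)$ for all $n,k$, all numbers $z_1,\dots,z_n\in\C^\times$ with distinct squares, and all branches. In particular \eqref{schanuel} holds, and
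\[\td_{F_0(\nu)}\bigl(z_i,J_\nu(z_i),J_\nu'(z_i)\mid i\leq n\bigr)\geq2n,\qquad\td_{F_0(\nu)}\bigl(z_i,J_\nu(z_i)\mid i\leq n\bigr)\geq n.\]
\end{cor}

\begin{proof}
The tuple in Theorem~\ref{main}, together with $\nu$, is a holomorphic function of $(\nu,\log z_1,\dots,\log z_n)\in(\C\smallsetminus\Z)\times\C^n$. Consider the preimages of all $F_0$-varieties of dimension at most $(3n+1)k$, for all $n$ and $k$. They have countably many irreducible components. Exclude $\Z$, and the value of $\nu$ on each component where $\nu$ is constant. A counterexample at any other $\nu$ would lie on a component where $\nu$ is non-constant and the $z_i^2$ are generically distinct. A local section of $\nu$ on that component contradicts Theorem~\ref{main}. The last inequalities follow because $\det W_\nu(z)=2/(\pi z)$.
\end{proof}

It remains to prove the lemmas. From now on we assume that Theorem~\ref{main} holds for fewer than $n$ germs. In particular, every configuration of fewer than $n$ germs is free over $\C$.

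\begin{lem}[cf.\ \cite{Jo}]\label{prolong}
A counterexample to Theorem~\ref{main} satisfies \eqref{deficient}.
\end{lem}

\begin{proof}
The inequality already fails, for some $k=k_0$, over $F_0(\nu)$ with $F_0$ finitely generated. Let $F$ be the differential field generated over $F_0(\nu)$ by all the functions involved. The derivation $\partial=d/d\nu$ acts on $\Omega_{F/F_0(\nu)}$ and commutes with $d$. For an entry $g$ of $(\partial_\nu^jW_\nu)(z_i)$, put $\alpha_g=dg-g_z\,dz_i$. Then $\partial\alpha_g=\alpha_{g_\nu}+(\partial z_i)\alpha_{g_z}$.

Let $V_k$ be spanned by the $\alpha_g$ and the $d\Gamma^{(j)}$ with $j<k$. By Bessel's equation, $\partial$ induces linear surjections $V_k/V_{k-1}\to V_{k+1}/V_k$. Since $\dim V_{k_0}<(3n+1)k_0$, one of these quotients has dimension at most $3n$, and so do all later ones. The transcendence degree at level $k$ is at most $\dim V_k+n$.
\end{proof}

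The induction also requires formal configurations. Fix $\nu_0\in\PP^1$, and put $t=\nu-\nu_0$, or $t=1/\nu$ if $\nu_0=\infty$. Let $\K=\C((t^\R))$. If $\nu_0=\infty$, we also allow $\K=\K_{|t|}$ for an infinitesimal $t\neq0$. A \emph{formal configuration} at $\nu_0$ consists of $x_1,\dots,x_m\in\K^\times$ with distinct squares. To each $x_i$ we attach a center $a_i$, a coordinate $u_i$ and a formal amplitude.
\begin{itemize}
\item If $\nu_0\neq\infty$, let $a_i\in\PP^1$ be the residue of $x_i$. Take $u_i=x_i-a_i$ and $G$ if $a_i\neq\infty$, and $u_i=1/x_i$ and $\hat H$ otherwise. Put $\mathcal R=\C[[t,u]]$.
\item If $\nu_0=\infty$, let $a_i\in\PP^1$ be the residue (in $\K_{|t|}$, the standard part) of $x_i/\nu$. Take $u_i$ and $\hat A$ from Lemma~\ref{charts}. Put $\mathcal R=\C\{u\}[[t]]$.
\end{itemize}
The formal amplitudes and the expansion of $\psi'$ lie in the localization of $\mathcal R$ at $t$ and at those $u_i$ with $a_i\in\{0,\infty\}$. This ring has an evaluation map $e$ to $\K$. Freeness is defined by means of the tuple \eqref{tuple}.

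Let $\mathcal A$ be the algebra generated over $F_0$ by $t^{\pm1}$, the $x_i^{\pm1}$, and all partial derivatives of $\psi'$, of the formal amplitudes, and of the matrices $\theta Z\cdot Z^{-1}$. Here $F_0$ is $\C$ or $\Qb$. For a configuration of germs, we let $\mathcal A$ be generated by $\nu$, the $w_i$, and all partial derivatives of $\Gamma$ and $f_\pm(\nu,w_i)$. In that case $e$ is restriction to the germ, and we read $w_i$ for $x_i$ in the next lemma.

\begin{lem}\label{rigid}
Suppose that a formal configuration or a configuration of germs, with $m$ points, is not free over $F_0$, but that all its proper subconfigurations are.
\begin{enumerate}
\item[(a)] Let $D$ be a derivation such that $De(g)=\sum_ie(\partial_{x_i}g)Dx_i$ for all $g\in\mathcal A$. Then $Dx_i=0$ for all $i$.
\item[(b)] There are $g_1,\dots,g_m\in\mathcal A\cap\ker e$ with $e(\det(\partial_{x_i}g_j))\neq0$.
\end{enumerate}
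\end{lem}

\begin{proof}
The constants of $D$ contain $F_0$, $\nu$, the jets of $\psi'$, and the jets at the points with $Dx_i=0$. If $m'>0$ points have $Dx_i\neq0$, the remaining points form a free configuration. By Proposition~\ref{fixed}, the $m'$ points add at least $3m'k-O(1)$ to its transcendence degree. The whole configuration is then free, a contradiction. If (b) failed, a non-zero vector annihilating all gradients of elements of $\mathcal A\cap\ker e$ would define a derivation of $e(\mathcal A)$ contradicting (a).
\end{proof}

\begin{lem}\label{formal}
Every formal configuration with fewer than $n$ points is free over $\C$.
\end{lem}

\begin{proof}
Take a minimal counterexample, and $g=(g_1,\dots,g_m)$ as in Lemma~\ref{rigid}(b). We will construct a configuration of $m<n$ germs that satisfies all of its relations. This contradicts the induction hypothesis.

\emph{Step 1: the $u_i$ are Puiseux series.} Clear denominators, so that $g\in\mathcal R^m$, and truncate $g$ at high order to get $g^\flat\in\C\{t,u\}^m$. Newton's method in $\K$ gives a zero $u^\flat$ of $g^\flat$, as close to $u$ as we wish, with non-zero Jacobian. The kernel of evaluation $\C\{t,u\}\to\K$ at $u^\flat$ is a prime ideal containing $g^\flat$, but neither its Jacobian nor $t$. It therefore defines a curve germ that is finite over the $t$-line. So $u^\flat$ consists of power series without constant term in some root $r$ of $t$. Newton's iteration for $g$, started at $u^\flat$, stays in $\C((r))$ and converges to $u$. Hence $u=\hat u(r)\in r\C[[r]]^m$.

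\emph{Step 2: realizations.} We now let $r$ be a small complex variable, and we let $u$ vary in a tube of radius $|r|^N$ around a long truncation of $\hat u$. We call a function \emph{flat} if it is $O(|r|^{j})$ for all $j$. Each generator of $\mathcal A$ is convergent or is, up to a monomial factor, a Gevrey series $\sum a_j\lambda^{-j}$. In the latter case $|\lambda|\asymp|r|^{-\ell}$ on the tube, and we call $\ell$ its \emph{level}. Let $\ell_1<\dots<\ell_b$ be the levels.

Fix a polynomial $g_0$ in the generators with $e(g_0)=0$. Replace the generators occurring in $g_0,\dots,g_m$ by functions asymptotic to them, which are smooth in $r$ and holomorphic in $u$. The Jacobian is bounded below by a power of $|r|$. So Newton's method gives a unique zero $u(r)$ of $g$ that is asymptotic to $\hat u$, and $E(r):=g_0(r,u(r))$ is flat. Up to a factor $|r|^{-C}$, the derivative $\bar\partial E$ is bounded by the $\bar\partial_r$-derivatives of the chosen functions, and a change in these functions bounds the change in $E$. If there are no levels, then $E$ is holomorphic and flat, so $E=0$ and we are done.

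First replace each series of level $\ell$ by $\sum_j\chi(j|r|^\ell/\eta)a_j\lambda^{-j}$, where $\chi$ is a smooth cutoff equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. This gives a flat function $E_0$ on a disc, with $\bar\partial E_0=O(\exp(-c|r|^{-\ell_1}))$. The Cauchy--Pompeiu formula for $r^{-j}E_0$ yields $|E_0|\leq C|r|^j(Cj)^{j/\ell_1}$. Optimizing in $j$ gives
\begin{equation}\label{start}
E_0=O\bigl(\exp(-c|r|^{-\ell_1})\bigr).
\end{equation}

Choose a small generic $d\in\R$, and put $\omega_j=(re^{-id})^{-\ell_j}$ and $\Omega_j=\{\re\omega_j\geq0,\ |\omega_j|\geq R_j\}$. If $\nu_0=\infty$, then $\ell_1$ is the level of $\nu$, and it is the level of $\psi'$ and of exactly those amplitudes with $a_i\neq\infty$. In this case we take $\omega_1,\Omega_1$ from Lemma~\ref{charts}(c) instead. We may arrange that $\Omega_{j+1}\subseteq\Omega_j\cap\{\re\omega_j\geq\delta|\omega_j|\}$ for some $\delta>0$.

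By (H), Lemma~\ref{charts} and Stirling's series, the generators of level $\ell_j$ are the expansions on $\Omega_j$ of derivatives of true amplitudes or of $\psi'$. These are Gevrey expansions where $\im\omega_j\geq0$. Let $E_j$ be obtained on $\Omega_j$ by using the true functions at levels $\ell_1,\dots,\ell_j$ and the cutoff series at the others. Then $E_j$ is flat, $E_b$ is holomorphic, and
\begin{equation}\label{dbar}
\bar\partial E_j=O\bigl(\exp(-c|r|^{-\ell_{j+1}})\bigr)\qquad(j<b).
\end{equation}

\emph{Step 3: $E_b=0$.} We show by induction that $E_{j-1}=O(\exp(-c|r|^{-\ell_j}))$ on $\Omega_j$. For $j=1$ this is \eqref{start}. Assume it for $j$, and write $\omega=\omega_j$. Where $\im\omega\geq0$, the difference $E_j-E_{j-1}$ obeys the same bound. Hence $|E_j|\leq Ce^{-c|\omega|/\log|\omega|}$ there. For $\mu\geq1$ and a fixed small $\gamma>0$, put
\[M(\omega)=\exp\bigl(\mu\omega-\gamma\omega\log\log(i\omega)\bigr).\]
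Since $0\leq\im\log\log(i\omega)\leq\pi/\log|\omega|$, we have
\[|E_jM|\leq C\exp\bigl((\mu-\gamma\log\log|\omega|)\re\omega\bigr).\]
So $E_jM$ is bounded on $\Omega_j$, and it is at most $Ce^{\mu R_j}$ on the boundary. Subtract the Cauchy transform of $M\bar\partial E_j$ and apply the maximum principle. This gives
\begin{equation}\label{watson}
|E_jM|\leq Ce^{\mu R_j}+C\sup_{\Omega_j}e^{2\mu|\omega|}|\bar\partial E_j|,
\end{equation}
with $C$ independent of $\mu$. If $j=b$, letting $\mu\to\infty$ gives $E_b=0$.

If $j<b$, take a point $r_0$ with $\omega_0:=\omega(r_0)$ large and $\re\omega_0\geq\delta|\omega_0|$. Put $\mu=\eta|r_0|^{-\ell_{j+1}}/|\omega_0|$ with $\eta$ small. The ratio $|r|^{-\ell_{j+1}}/|\omega|$ grows like a positive power of $|\omega|$, up to logarithms. By \eqref{dbar}, the supremum in \eqref{watson} over $|\omega|\geq\delta|\omega_0|/4$ is therefore bounded. So the right side of \eqref{watson} is at most $Ce^{\mu\delta|\omega_0|/2}$, whereas $\log|M(\omega_0)|\geq(\delta-o(1))\mu|\omega_0|$. Thus $E_j(r_0)=O(\exp(-c|r_0|^{-\ell_{j+1}}))$, which completes the induction.

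At the last stage $u(r)$ is holomorphic and does not depend on $g_0$. It is the required configuration of germs.
\end{proof}

\begin{lem}\label{growth}
For every $\nu_0\in\PP^1$ there is an $N$ such that $|w_i|\leq|t|^{-N}$ for all $i$, at all points of $U$ with $0<|t|<1/N$.
\end{lem}

\begin{proof}
Otherwise, choose a violating point for each $N$, with $\nu\notin\Sigma$ and the $w_i$ distinct and non-zero. This sequence defines a configuration $p$ in ${}^*\C$ that satisfies \eqref{deficient}, with $t$ infinitesimal and some $w_i\notin M_{|t|}$. We will show that $p$ is free over $\C$, which is a contradiction. If $\nu_0=\infty$ we may assume that $\re\nu\geq0$, since $\nu\mapsto-\nu$ preserves freeness. Choose the $x_i$ with bounded arguments, and with $x_i/x_j\approx1$ whenever $w_i/w_j\approx1$.

List in order the scales $\rho_1,\dots,\rho_b$ of the non-zero infinitesimals among
\[|t|,\quad|w_i|^{\pm1},\quad|w_i-w_j|,\quad|w_i-\st w_i|,\]
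and let $\rho_g=|t|$. If $\nu_0=\infty$, discard the scales preceding $|t|$, so that $g=1$. Write $\K_h=\K_{\rho_h}$. Choose nested sets of indices $\emptyset=S_0\subseteq S_1\subseteq\dots\subseteq S_b$, where $S_h$ contains one representative for each non-zero image in $\K_h$ of a $w_i\in M_{\rho_h}$. For $h<g$ we omit the images that lie in $\C$. Then $|S_g|<n=|S_b|$.

We attach a matrix to each $i\in S_h\smallsetminus S_{h-1}$. If $\nu_0=\infty$ and $h=1$, it is an amplitude from Lemma~\ref{charts}(b). Otherwise we use the system \eqref{system} chosen at $\nu_0$ when $h\leq g$, and the one with $\beta=0$ and $s=\nu^2$ when $h>g$. By the choice of the scales, one of the following holds in $\K_h$.
\begin{enumerate}
\item[(i)] $v(x_i)<0$. We take $H$.
\item[(ii)] $v(x_i-a)>0$ for some $a\in\C$, where $a=0$ if $h>g$. We take $G$ if $h\leq g$, and $\Phi\diag(x^{-\nu},x^\nu)$ if $h>g$.
\item[(iii)] $v(x_i)=0<v(x_i-x_j)$ for a unique $j\in S_{h-1}$, the \emph{base} of $i$. We take $P(x_i,x_j)$.
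\end{enumerate}
By \S\ref{expansions}, the $s$-jets of these matrices lie in $M_{\rho_h}$, and their images in $\K_h$ are the sums of the corresponding formal series. In case (ii) with $h>g$ this follows from $|(1\pm\nu)_j|\geq\frac12\min(1,\operatorname{dist}(\nu,\Z))$, unless $\nu$ is within $\frac14$ of an infinite integer $l$. In that event we replace $f_-$ by
\[\frac{2(x/2)^\nu K_\nu(x)}{\Gamma(\nu)}=f_--\frac{\Gamma(1-\nu)}{\Gamma(1+\nu)}(x/2)^{2\nu}f_+.\]
This function has the same expansion in $x$ as $f_-$ on the circle $|\nu-l|=\frac12$, and hence inside it by the maximum principle.

Consider $\nu$, the $x_i$ with $i\in S_h$, the $k$-jets of their matrices, and also the $k$-jet of $\psi'$ if $h\geq g$. Let $d_h$ be the transcendence degree over $\C$ of their images in $\K_h$, and put $d_0=0$. Since $d_b\leq\td_\C T_k(p)+O(1)$, it suffices to prove that
\begin{equation}\label{step}
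d_h-d_{h-1}\geq3k\,|S_h\smallsetminus S_{h-1}|+k\delta_{hg}-O(1).
\end{equation}
Among the elements of stage $h-1$, choose sets increasing with $k$ whose residues at scale $\rho_h$ form transcendence bases. Begin with $\nu$ if $h>g$. By \S\ref{fields}, these sets have at least $d_{h-1}$ elements, and they all lie in one coefficient field $\kappa\supseteq\C$ of $\K_h$. So it suffices to bound from below the transcendence degree of the new jets over $\kappa$. Embed $\K_h$ in a Hahn field over $\kappa$.

Suppose $h\neq g$. Then $s\in\kappa$ is non-resonant, and we use the derivation of the Hahn field. The points of types (i) and (ii) are non-constant. Consider a base $x_j$, with residue $a\in\kappa$, and the $m$ points attached to it. Put $\hat W(x)=P(x,a)$, so that $P(x_i,x_j)=\hat W(x_i)\hat W(x_j)^{-1}$. If one of these $m+1$ points equals $a$, the transports generate the jets of $\hat W$ at the other $m$, which are non-constant. Otherwise all $m+1$ points are non-constant. The jets of $\hat W$ at them are then generated by the transports and the jet of $\hat W(x_j)$, which contributes at most $3k$. Proposition~\ref{fixed}, applied to all these non-constant points at once, gives \eqref{step}.

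Suppose $h=g$. If $\nu_0=\infty$, then \eqref{step} is Lemma~\ref{formal}, because $|S_g|<n$. If $\nu_0\neq\infty$, our series in $\kappa((t^\R))$ have their coefficients in a countable subfield of $\kappa$. Embed this subfield in $\C$, fixing $\nu_0$ and the expansion coefficients of $\psi'$ and of $G$ at the centers in (ii). By linear disjointness, transcendence degrees over the coefficient field are unchanged. The new points and their bases now form a formal configuration with fewer than $n$ points, which is free by Lemma~\ref{formal}. We have
\[P(x_i,x_j)=G(x_i)\,(x_i/x_j)^{B(0,s)}\,G(x_j)^{-1},\]
and the jet of $G$ at each base contributes at most $3k$. This gives \eqref{step} again.
\end{proof}

\begin{lem}\label{algebraic}
The curve $U$ has a branch, defined for large $\re\nu$, on which the $w_i$ are algebraic over $\Qb(\nu)$.
\end{lem}

\begin{proof}
By Lemma~\ref{growth} and the compactness of $\PP^1$, the map $\nu\colon U\to\C$ is a finite branched covering outside $\Z$ and a finite set. The coefficients of the characteristic polynomial of $w_i$ are holomorphic there. By Lemma~\ref{growth} they extend meromorphically to $\PP^1$. So the $w_i$ are algebraic over $\C(\nu)$.

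The Puiseux expansions of a branch at $\infty$ form a formal configuration. Relations between amplitudes along the branch pass to their expansions, so by \eqref{deficient} this configuration is not free over $\Qb$. Its proper subconfigurations are free by Lemma~\ref{formal}. Let any derivation of $\C$ act on Puiseux series coefficientwise. By Lemma~\ref{charts}(a) it satisfies the hypothesis of Lemma~\ref{rigid}(a) over $\Qb$, so it annihilates the $x_i$. Hence their Puiseux coefficients are algebraic numbers.
\end{proof}

We use two known results in the last lemma. The Siegel--Shidlovskii theorem \cite[Ch.~4]{Sh} concerns $E$-functions that form a solution of a linear differential system over $\Qb(y)$. It says that the transcendence degree of their values at a non-zero, non-singular algebraic point equals their transcendence degree over $\Qb(y)$. The difference version of Ostrowski's theorem (see \cite[\S3]{HS}) concerns difference fields $F\subseteq F'$ of characteristic zero with the same constants, and elements $y_j\in F'$ with $\sigma y_j-y_j\in F$. It says that if the $y_j$ are algebraically dependent over $F$, then a non-trivial linear combination of them with constant coefficients lies in $F$.

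\begin{lem}\label{arithmetic}
A configuration of functions algebraic over $\Qb(\nu)$ does not satisfy \eqref{deficient}.
\end{lem}

\begin{proof}
\emph{Step 1.} Let $w_1,\dots,w_m$ be any distinct non-zero functions algebraic over $\Qb(\nu)$. We claim that the $k$-jets of $f_\pm$ and $\partial_wf_\pm$ at them have transcendence degree at least $3mk-O(1)$ over $\Q$. Choose $a\in\Q\smallsetminus\frac12\Z$ at which the $w_i(a)$ are distinct and non-zero. The jets at $(a,w_i(a)y^2)$ are $E$-functions of $y$. Indeed, differentiating in $\nu$ multiplies the $j$-th coefficient of Siegel's function by a polynomial in sums $\sum_{l\leq j}(l\pm a)^{-r}$, whose common denominators grow at most exponentially in $j$. These functions satisfy a linear system whose only finite singularity is $0$. Proposition~\ref{fixed} and the Siegel--Shidlovskii theorem at $y=1$ give the bound for the values at $\nu=a$, and hence for the functions of $\nu$.

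\emph{Step 2.} Let $\mathcal M$ be the ring generated over $\C[\nu]$ by the jets of $f_\pm$ and $\partial_wf_\pm$ at constant points, and let $F$ be its fraction field. We claim that $\psi',\psi'',\dots$ are algebraically independent over $F$.

The defining series show that each $g\in\mathcal M$ has an asymptotic expansion $\hat g\in\C((1/\nu))$, uniformly on $\Delta=\{\operatorname{dist}(\nu,\Z)\geq\frac14\}$. They also show that the poles of $g$ have bounded order, and that the principal part at $l\in\Z$ has coefficients $O(C^{|l|}/|l|!)$. If $\hat g=0$, integration over large circles gives $\sum_l\operatorname{Res}_l(\nu^jg)=0$ for all $j\geq0$. Hence $\sum_l\operatorname{Res}_l(e^{\nu y}g)$ vanishes identically in $y$. It is a polynomial in $y$ whose coefficients are Fourier series, so all the principal parts vanish, and $g=0$. Thus $F$ embeds in $\C((1/\nu))$.

By the recurrence relations, $F$ is stable under $\sigma\colon\nu\mapsto\nu+1$. If the claim failed, Ostrowski's theorem in $\C((1/\nu))$ would give $g\in F$ with the same expansion as some $\Psi=\sum_{j\geq1}c_j\psi^{(j)}\neq0$. Then $g-\Psi$ is periodic and tends to $0$ as $\re\nu\to+\infty$ in $\Delta$, so $g=\Psi$. But $g\to0$ in all directions in $\Delta$, whereas
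\[\lim_{l\to+\infty}\Psi(\nu-l)=\sum c_j\bigl(\pi^2/\sin^2\pi\nu\bigr)^{(j-1)}\not\equiv0.\]

\emph{Step 3.} Suppose that $p$ satisfies \eqref{deficient}, and that $n_0$ of its points are constant. By Steps 1 and 2, these points form a configuration $p_0$ that is free over $\Q$. Let $p'$ consist of the functions $w_i(\nu+l)$, where $l$ is a large integer. By the recurrence relations, $p'$ also satisfies \eqref{deficient}. A non-constant algebraic function is not periodic, so $p\cap p'=p_0$. Therefore
\[\td_\Q T_k(p\cup p')\leq6nk-(3n_0+1)k+O(1)=3(2n-n_0)k-k+O(1).\]
This contradicts Step 1 with $m=2n-n_0$.
\end{proof}

\section{An example}\label{example}

Let $\lambda>1$ be algebraic, and let $\nu>0$ lie outside the exceptional set of Corollary~\ref{numbers} for $F_0=\Q(\pi)$. Consider the annular sector with radii $1$ and $\lambda$ and angle $\pi/\nu$. Its Dirichlet frequencies in the first angular mode are the positive roots of
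\begin{equation}\label{annulus}
J_\nu(\xi)Y_\nu(\lambda\xi)-Y_\nu(\xi)J_\nu(\lambda\xi)=0.
\end{equation}
We show that these roots are algebraically independent over $\Q(\pi,\nu)$.

Let $\xi_1,\dots,\xi_m$ be distinct positive roots, and let $z_1,\dots,z_n$ be the distinct numbers among the $\xi_j$ and $\lambda\xi_j$. Adjoin the matrices $W_\nu(z_i)$ to $\Qb(\pi,\nu,\xi_1,\dots,\xi_m)$ in increasing order of $z_i$. Each matrix has a prescribed determinant, so it raises the transcendence degree by at most $3$. By \eqref{annulus}, the first row of $W_\nu(\lambda\xi_j)$ is proportional to the first row of $W_\nu(\xi_j)$. So $m$ of the matrices raise it by at most $2$. By \eqref{schanuel},
\[3n\leq\td_{\Q(\pi,\nu)}(\xi_1,\dots,\xi_m)+3n-m,\]
and therefore $\td_{\Q(\pi,\nu)}(\xi_1,\dots,\xi_m)=m$.

\end{document}
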